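\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\dia}{\hfill $\lozenge$}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\WC}{\textup{WC-N}}
\newcommand{\CN}{\textup{C-N}}
\newcommand{\BID}{\mathrm{BI_D}}
\newcommand{\BIM}{\mathrm{BI_M}}
\newcommand{\FAN}{\mathrm{FAN}}
\newcommand{\FAND}{\mathrm{FAN_D}}
\newcommand{\UC}{\mathrm{UC}}
\newcommand{\NF}{\mathrm{NF}}
\newcommand{\num}[1]{\underline{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}

\title{Simultaneous Realizability and the Weak Forms of Brouwer's Axioms}
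\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\centerline{\textsc{Abstract}}

\begin{footnotesize}\noindent
Intuitionistic analysis rests on a continuity axiom and on bar induction, each of which has a weak and a strong form. It is known from the work of Kleene and of Howard and Kreisel that the strong form of either axiom makes the two forms of the other equivalent. We show that the two weak forms together imply neither of the strong forms, even in higher-order arithmetic with dependent choice and Markov's principle. They do not even prove that every function from Cantor space to the natural numbers is uniformly continuous, and if the full fan theorem is added, then both strong forms remain unprovable. Our models are realizability toposes over partial combinatory algebras internal to $\Set^2$, in which a realizer has to work in the two coordinates at once. There is one such topos for every Turing ideal, and we determine exactly when it satisfies the fan theorem and when it satisfies the strong axioms. Finally, we iterate the construction to obtain toposes in which these principles are false.
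\end{footnotesize}

\section{Introduction}

Intuitionistic analysis is set apart from other kinds of constructive mathematics by two axioms that go back to Brouwer. The first says that an assignment of numbers to infinite sequences can only depend on finite parts of these sequences. The second, bar induction, says that one may do induction on a tree without infinite paths. Together, they yield Brouwer's theorem that every function on Cantor space is uniformly continuous. Their consistency was shown by Kleene (\cite{KV}), by means of realizability over the partial combinatory algebra (PCA) now known as $\mathcal{K}_2$.

Both axioms are in use in a weak and in a strong form. In order to state these, we let $\alpha,\beta,\eta$ range over $\N^\N$ and $u,v$ over finite sequences, which we identify with their codes. We write $\bar\alpha n$ for the initial segment of $\alpha$ of length $n$.

\begin{defi}\label{principles}
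In the following, $B$ and $Q$ are universally quantified predicates.
\begin{itemize}
\item[(i)] \emph{Weak continuity}, $\WC$, is the statement
\[\forall\alpha\,\exists n\,Q(\alpha,n)\to\forall\alpha\,\exists m,n\,\forall\beta\,(\bar\beta m=\bar\alpha m\to Q(\beta,n)).\]
\item[(ii)] \emph{Strong continuity}, $\CN$, states that if $\forall\alpha\,\exists n\,Q(\alpha,n)$, then there is an $\eta$ with
\[\forall\alpha\,\exists m\,(\eta(\bar\alpha m)>0)\quad\mbox{and}\quad\forall\alpha,m,n\,(\eta(\bar\alpha m)=n+1\to Q(\alpha,n)).\]
Such an $\eta$ is called a \emph{neighborhood function} for $Q$.
\item[(iii)] \emph{Bar induction} concludes that $Q$ holds of the empty sequence from
\[\forall\alpha\,\exists n\,B(\bar\alpha n),\qquad\forall u\,(B(u)\to Q(u)),\qquad\forall u\,(\forall k\,Q(u*k)\to Q(u)).\]
We write $\BID$ for its restriction to \emph{decidable} $B$, and $\BIM$ for its restriction to \emph{monotone} $B$, i.e., those that are closed under extension.
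\item[(iv)] The \emph{full fan theorem}, $\FAN$, is the statement
\[\forall\alpha\in2^\N\,\exists n\,B(\bar\alpha n)\to\exists m\,\forall\alpha\in2^\N\,\exists n\leq m\,B(\bar\alpha n).\]
Its restriction to decidable $B$ is denoted by $\FAND$.
\item[(v)] $\UC$ states that every function $2^\N\to\N$ is uniformly continuous. \dia
\end{itemize}
\end{defi}

In the presence of countable choice, these principles are related as follows (\cite{KV}, \cite{HK}; see also \cite{TvD}, Chapter 4). $\CN$ implies $\WC$, while $\BIM$ implies $\BID$ and $\FAN$, and $\BID$ implies $\FAND$. Moreover, we have
\begin{equation}\label{known}
\CN+\BID\ \Rightarrow\ \BIM,\qquad \WC+\BIM\ \Rightarrow\ \CN,\qquad \WC+\FAN\ \Rightarrow\ \UC.
\end{equation}
So one obtains the same theory whether one takes the strong form of the first axiom, of the second, or of both.

\begin{rem}
We will rely on the middle implication in \eqref{known}, so let us recall its proof. Suppose that $\forall\alpha\,\exists n\,Q(\alpha,n)$, and let $B(u)$ say that a single $n$ works for all $\alpha$ extending $u$. Then $B$ is monotone, and $\forall\alpha\,\exists m\,B(\bar\alpha m)$ holds by $\WC$. The property `there is a neighborhood function for $Q$ on the sequences extending $u$' follows from $B(u)$, and by countable choice, it holds of $u$ if it holds of every $u*k$. Now apply $\BIM$. \dia
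\end{rem}

The comparison of these axioms by Howard and Kreisel (\cite{HK}) leaves one combination undecided: \emph{do the two weak forms, $\WC$ and $\BID$, suffice?} In particular, do they prove Brouwer's theorem $\UC$? We know of no answer to these questions in the literature. The closest results concern the fan theorem alone. J.~Berger showed that, for pointwise continuous functions, $\UC$ is equivalent to the so-called $c$-fan theorem (\cite{berger1}), and that the latter does not follow from $\FAND$ over a weak base theory (\cite{berger2}). Lubarsky and Diener obtained this separation, among others, over the set theory IZF (\cite{LD}; see also \cite{lub}). These results do not take continuity or bar induction as hypotheses.

The usual models are of little help here. Sheaves on a topological space always satisfy $\FAN$ (\cite{FH}), so that $\WC$ implies $\UC$ in them. In function realizability, one can make $\UC$ fail by allowing only computable sequences, because of Kleene's infinite computable binary tree without computable paths. But the same tree then refutes $\FAND$, and $\CN$ continues to hold. It seems that we need the noncomputable sequences to be present, without the realizers being able to profit from them.

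A way to achieve this is suggested by J.~Zoethout's study \cite{Z} of PCAs internal to a regular category, a notion due to W.~Stekelenburg (\cite{S}). In that setting, the object of realizers and the \emph{filter} that says what counts as computable can be varied independently. Zoethout shows that slicing produces PCAs over $\Set^2$ in which computations must be carried out simultaneously in the two coordinates, and that these differ from products. We apply this idea to two \emph{different} coordinates. In both of them, a noncomputable sequence is only admitted together with a \emph{certificate}, which eventually reveals in which coordinate we are. All sequences are admitted in some way, and this gives $\BID$. A certificate may be postponed for any finite amount of time, and this gives $\WC$. But a realizer that works in both coordinates cannot write such a certificate itself. It can therefore only test a function on computable arguments, and Kleene's tree defeats it.

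Our base theory will be intuitionistic higher-order arithmetic, that is, the logic of a topos with a natural numbers object. Let $\W$ be its extension by dependent choice for all types, Markov's principle, $\WC$ and $\BID$. We will prove the following.
\begin{itemize}
\item $\W$ does not prove $\UC$. Hence it proves none of $\FAN$, $\BIM$ and $\CN$.
\item $\W+\FAN$ proves neither $\BIM$ nor $\CN$.
\end{itemize}
In both cases, the negations of the unprovable statements may in fact be added consistently. Since $\W$ contains the usual systems of elementary analysis, as well as Kleene's basic system from \cite{KV}, the same holds for these systems.

We recall the required material from \cite{Z} in Section \ref{sec_sim}, and we construct our PCAs in Section \ref{sec_cert}. In Section \ref{sec_pos}, we verify the axioms of $\W$. The unprovability results are obtained in Section \ref{sec_two}, and the consistency of the negations in Section \ref{sec_iter}.

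Our metatheory is ZFC. A \emph{tree} is a set of finite sequences closed under initial segments, and a \emph{path} is always infinite. A \emph{Turing ideal} is a nonempty subset of $\N^\N$ that is closed under the join $\oplus$ and downwards closed for Turing reducibility. We call a Turing ideal $P$ a \emph{$\beta$-ideal} if every tree in $P$ that has a path has a path in $P$, and a \emph{Scott ideal} if this holds for binary trees. Controlling the fan theorem in realizability models by such ideals is not new; see \cite{KV} and \cite{LR}.

\section{Realizing in Several Coordinates}\label{sec_sim}

In this section, we specialize the notions from \cite{Z} to the base category $\Set^I$, where $I$ is a nonempty set. In general, a PCA is an object with a partial application map, together with a filter of inhabited subobjects. We will only need filters that are generated by \emph{constant} global sections, in which case the definition comes down to the following.

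\begin{defi}\label{pca}
Let $A=(A_i)_{i\in I}$ be a family of sets with partial binary operations $(a,b)\mapsto ab$, and let $C\subseteq\bigcap_iA_i$. We call $(A,C)$ a \emph{PCA over $\Set^I$} if:
\begin{itemize}
\item[(i)] whenever $c,c'\in C$ and $cc'$ is defined in every $A_i$, its value is independent of $i$ and lies in $C$;
\item[(ii)] there are $\mathsf{k},\mathsf{s}\in C$ such that, in every $A_i$, we have $\mathsf{k}ab=a$, the element $\mathsf{s}ab$ is defined, and $\mathsf{s}abc=ac(bc)$ whenever the right-hand side is defined. \dia
\end{itemize}
\end{defi}

\begin{ex}\label{slice}
(Cf.\@ \cite{Z}, Section 5.) If $(A,C)$ is an ordinary relative PCA, then $((A,A),C)$ is a PCA over $\Set^2$. It describes the slice over the constant object $\nabla2$. The slice over $1+1$ has the same underlying family, but its filter is generated by all pairs of elements of $C$, so that one may choose a realizer for each coordinate separately. \dia
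\end{ex}

An \emph{assembly} $X$ over $(A,C)$ is a family of sets $(X_i)_{i\in I}$, together with a nonempty set $E_i(x)\subseteq A_i$ of \emph{realizers} for each $x\in X_i$. In coordinate $i$, the exponential $Y^X$ consists of those functions $F\colon X_i\to Y_i$ for which some $f\in A_i$ sends $E_i(x)$ into $E_i(F(x))$ for all $x$, and these $f$ are the realizers of $F$.

The ex/reg completion of the category of assemblies is a topos $\RT(A,C)$ (\cite{S}). Equivalently, it is the topos of the tripos whose predicates on a set $X$ are the families $(U_{i,x}\subseteq A_i)_{i\in I,x\in X}$, where $U\leq V$ if a single $c\in C$ sends every $U_{i,x}$ into $V_{i,x}$. The standard description of realizability toposes (\cite{vO}, Chapters 2 and 3) therefore applies. The natural numbers object is the assembly of numerals, exponentials of assemblies are as above, and every object is a quotient of an assembly. In order to describe the internal logic, we fix numerals $\num{n}\in C$ and a pairing operation $[a,b]$. Choices that can be converted into each other by elements of $C$ lead to the same valid sentences.

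\begin{defi}
Let $i\in I$. We interpret a variable of an assembly $X$ by an element of $X_i$, and a predicate variable on $X$ by an arbitrary function $Q\colon X_i\to\mathcal{P}(A_i)$. The \emph{realizers in coordinate $i$} of a formula are the following elements of $A_i$.
\begin{itemize}
\item[(i)] A true equation or numerical inequality is realized by every element. A false one, and $\bot$, have no realizers. The realizers of $Q(x)$ are the members of the set $Q(x)$.
\item[(ii)] If $a$ realizes $\varphi$ and $b$ realizes $\psi$, then $[a,b]$ realizes $\varphi\wedge\psi$. The realizers of $\varphi\vee\psi$ are the $[\num0,a]$ with $a$ realizing $\varphi$, and the $[\num1,b]$ with $b$ realizing $\psi$.
\item[(iii)] $a$ realizes $\varphi\to\psi$ if, for each realizer $b$ of $\varphi$, the element $ab$ is defined and realizes $\psi$.
\item[(iv)] $a$ realizes $\forall x\,\varphi(x)$ if, for all $x$ and all $b\in E_i(x)$, the element $ab$ is defined and realizes $\varphi(x)$. The realizers of $\exists x\,\varphi(x)$ are the $[b,a]$ such that $b\in E_i(x)$ and $a$ realizes $\varphi(x)$, for some $x$.
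\item[(v)] $a$ realizes $\forall Q\,\varphi(Q)$ if it realizes $\varphi(Q)$ for every $Q$. \dia
\end{itemize}
\end{defi}

A sentence holds in $\RT(A,C)$ if and only if there is a $c\in C$ that realizes it in all coordinates. In particular, $\neg\varphi$ holds if and only if $\varphi$ has no realizer in any coordinate, and $\neg\neg\varphi$ holds if and only if $\varphi$ has some realizer in each coordinate. Since $\bot$ has no realizers, the set of valid sentences is consistent.

\section{Certificates}\label{sec_cert}

In this section, we construct a class of PCAs over $\Set^I$ and compute their objects of sequences. We write $\mathbf{0}$ for the constant zero sequence. For $s,t\in\N^\N$ and $k\in\N$, we define $s\vee_kt\in\N^\N$ by
\[(s\vee_kt)(n)=\begin{cases}s(n)&\mbox{if }n<k,\\ \max(s(n),t(n))&\mbox{if }n\geq k,\end{cases}\]
and we abbreviate $s\vee_0t$ by $s\vee t$.

\begin{defi}\label{system}
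A \emph{certificate system} on $I$ consists of a set $S_i\subseteq\N^\N$ of \emph{certificates} for each $i\in I$, and a Turing ideal $P_i(s)$ for each $s\in S_i$, such that:
\begin{itemize}
\item[(i)] $\mathbf{0}\in S_i$, and $s\in P_i(s)$ for all $s\in S_i$;
\item[(ii)] if $s,t\in S_i$ and $k\in\N$, then $s\vee_kt\in S_i$ and $P_i(s)\cup P_i(t)\subseteq P_i(s\vee_kt)$.
\end{itemize}
We write $M_i$ for the union of the $P_i(s)$, which is a Turing ideal by (ii). \dia
\end{defi}

We think of $P_i(s)$ as the set of sequences for which $s$ can vouch. Item (ii) says that two certificates can be combined, and that we may wait as long as we like before we start to take the second one into account.

For the remainder of this section and the next, we fix a certificate system. We write $(s,x)$ for the sequence $s\oplus x$, and if $a=(s,x)$, then we write $\sigma a$ for $s$. Let $(\Phi_e)_{e\in\N}$ be the usual enumeration of the Turing functionals.

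\begin{defi}\label{algebra}
We put $A_i=\{(s,x)\mid s\in S_i,\ x\in P_i(s)\}$. For $a=(s,x)$ and $b$ in $A_i$, we define
\[ab=\Phi_{x(0)}(x\oplus b),\]
provided that this sequence is total and belongs to $A_i$. Otherwise, $ab$ is undefined in $A_i$. Finally, $C$ is the set of computable members of $\bigcap_iA_i$. \dia
\end{defi}

So application in $A_i$ is the restriction of a single Turing functional, which does not depend on $i$. We also observe that $a\in P_i(\sigma a)$ for all $a\in A_i$. By Definition \ref{system}(ii), this has the following consequence:
\begin{equation}\label{closure}
\mbox{if }a_1,\ldots,a_n\in A_i\mbox{ and }x\leq_Ta_1\oplus\cdots\oplus a_n,\mbox{ then }(\sigma a_1\vee\cdots\vee\sigma a_n,\,x)\in A_i.
\end{equation}
For $n=0$, this says that $(\mathbf{0},x)\in C$ for every computable $x$.

\begin{lem}\label{abstraction}
Let $G(a_1,\ldots,a_n,b)$ be a partial Turing functional. Then there is a total Turing functional $\vec a\mapsto\lambda b.G(\vec a,b)$, found effectively from $G$, such that for all $i\in I$ and $\vec a\in A_i$:
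\begin{itemize}
\item[\textup{(}i\textup{)}] $\lambda b.G(\vec a,b)\in A_i$;
\item[\textup{(}ii\textup{)}] if $b'\in A_i$ and $G(\vec a,b')\in A_i$, then $(\lambda b.G(\vec a,b))\,b'=G(\vec a,b')$.
\end{itemize}
If $n=0$, then $\lambda b.G(b)\in C$.
\end{lem}
\begin{proof}
Write $x_e$ for the sequence $a_1\oplus\cdots\oplus a_n$ with $e$ put in front, the empty join being $\mathbf{0}$. From $G$, we find an $e$ such that $\Phi_e(x_e\oplus b)=G(\vec a,b)$ for all $\vec a$ and $b$. Let $\lambda b.G(\vec a,b)$ be $(\sigma a_1\vee\cdots\vee\sigma a_n,\,x_e)$. Then (i) and the final claim follow from \eqref{closure}, and (ii) holds by the definition of application.
\end{proof}

\begin{prop}
The pair $(A,C)$ is a PCA over $\Set^I$.
\end{prop}
\begin{proof}
If $c$ and $c'$ are computable and $cc'$ is defined in every $A_i$, then $cc'$ is one computable sequence, which belongs to every $A_i$. For the combinators, we take $\mathsf{k}=\lambda a.\lambda b.a$ and $\mathsf{s}=\lambda a.\lambda b.\lambda c.ac(bc)$.
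\end{proof}

We let $\num{n}$ be $(\mathbf{0},x)$, where $x$ is constant with value $n$, and we let $[a,b]$ be $(\sigma a\vee\sigma b,\,a\oplus b)$. By \eqref{closure}, we have $\num{n}\in C$, and each $A_i$ is closed under pairing. Translating between these and the usual combinatory numerals and pairs can be done by Turing functionals that do not depend on $i$. By Lemma \ref{abstraction}, it can therefore be done by elements of $C$, so we may use the new ones. Observe that $n$ can be read off from one fixed entry of the sequence $[\num n,a]$.

\begin{conv}\label{algorithms}
To show that a sentence holds, we fix a coordinate $i$ and realizers of its hypotheses, and we compute a realizer of the conclusion from these. The algorithm will never depend on $i$ or on the predicates involved, so Lemma \ref{abstraction} turns it into the required element of $C$. We do have to make sure that the outputs lie in $A_i$. This is automatic for numerals, pairs, abstractions and the results of applications. \dia
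\end{conv}

\begin{prop}\label{baire}
The object $\N^\N$ of $\RT(A,C)$ is isomorphic to the assembly with underlying family $(M_i)_{i\in I}$, in which the realizers of $\alpha$ are the elements of $A_i$ of the form $(s,\alpha)$. The object $2^\N$ is its restriction to binary sequences.
\end{prop}
\begin{proof}
Suppose that $f\in A_i$ satisfies $f\num n=\num{\alpha(n)}$ for all $n$. Then $\alpha$ is computable from $f$, uniformly, so $\alpha\in M_i$ and we can compute $(\sigma f,\alpha)$, which is in $A_i$ by \eqref{closure}. Conversely, from $(s,\alpha)\in A_i$ we obtain such an $f$ as $\lambda\num n.\num{\alpha(n)}$.
\end{proof}

\section{Continuity and Bar Induction}\label{sec_pos}

We now verify the axioms of $\W$ in $\RT(A,C)$, and we give sufficient conditions for the stronger principles. The arguments for choice and for bar induction are the familiar ones from function realizability. We include them in order to show that certificates do not interfere with them.

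\begin{prop}\label{choice}
Dependent choice and Markov's principle hold in $\RT(A,C)$.
\end{prop}
\begin{proof}
Since every object is a quotient of an assembly, it suffices to treat dependent choice for an assembly $X$. Let $r$ realize $\forall x\,\exists y\,Q(x,y)$ and let $a_0\in E_i(x_0)$. Recursively, we have $ra_n=[a_{n+1},q_n]$, and we can choose an $x_{n+1}$ such that $a_{n+1}\in E_i(x_{n+1})$ and $q_n$ realizes $Q(x_n,x_{n+1})$. Then $\lambda\num n.a_n$ realizes the sequence $(x_n)_n$, and $\lambda\num n.q_n$ realizes $\forall n\,Q(x_n,x_{n+1})$.

If $\neg\neg\exists n\,(\alpha(n)=0)$ has a realizer, then $\alpha$ has a zero, which we can find by searching. This yields Markov's principle.
\end{proof}

\begin{thm}\label{weak}
Weak continuity holds in $\RT(A,C)$.
\end{thm}
\begin{proof}
Let $r$ realize $\forall\alpha\,\exists n\,Q(\alpha,n)$ in coordinate $i$, and let $(s,\alpha)\in A_i$. Then $r(s,\alpha)$ is of the form $[\num n,q]$. We run the computation of the entry of this sequence that gives $n$, and we let $m$ be the least number above all the positions of $s$ and of $\alpha$ that this computation reads. Thus $m$ and $n$ are computed from $r$ and $(s,\alpha)$.

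Now suppose that $(t,\beta)\in A_i$ and $\bar\beta m=\bar\alpha m$. By Definition \ref{system}(ii), we have that $(s\vee_mt,\beta)\in A_i$, so this is another realizer of $\beta$. It follows that
\[r(s\vee_mt,\beta)=[\num{n'},q'],\]
where $q'$ realizes $Q(\beta,n')$. But $s\vee_mt$ agrees with $s$ below $m$, and $\beta$ agrees with $\alpha$ below $m$. So the computation of $n'$ is the computation of $n$, and $n'=n$. We conclude that $\lambda(t,\beta).\lambda z.q'$ realizes $\forall\beta\,(\bar\beta m=\bar\alpha m\to Q(\beta,n))$, as required.
\end{proof}

\begin{prop}\label{bar}
If every $M_i$ is a $\beta$-ideal, then $\BID$ holds in $\RT(A,C)$.
\end{prop}
\begin{proof}
Suppose that, in coordinate $i$, the element $d$ realizes $\forall u\,(B(u)\vee\neg B(u))$, and that $g$, $e$ and $h$ realize the three hypotheses from Definition \ref{principles}(iii), in that order. Call $u$ \emph{secured} if $d\num u$ is of the form $[\num0,b]$. This is the case exactly when $B(u)$ has a realizer. Let $T$ be the tree of all $u$ such that no initial segment of $u$, including $u$ itself, is secured. Then $T\leq_Td$, so $T\in M_i$. By Proposition \ref{baire} and the existence of $g$, the tree $T$ has no path in $M_i$. Hence it has no path at all.

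By the recursion theorem, there is a Turing functional $R$ such that
\[R(d,e,h,\num u)=\begin{cases}e\,\num u\,b&\mbox{if }d\num u=[\num0,b],\\ h\,\num u\,(\lambda\num k.R(d,e,h,\num{u*k}))&\mbox{if }d\num u=[\num1,b].\end{cases}\]
We claim that $R(d,e,h,\num u)$ is an element of $A_i$ that realizes $Q(u)$, whenever all the proper initial segments of $u$ are in $T$. This is clear if $u$ is secured. If not, then $u\in T$, so by induction along the well-founded tree $T$, we may assume the claim for every $u*k$. Then $\lambda\num k.R(d,e,h,\num{u*k})$ realizes $\forall k\,Q(u*k)$, and the claim for $u$ follows. Applying the claim to the empty sequence finishes the proof.
\end{proof}

The proof of Proposition \ref{bar} uses only that the paths of $T$ can be found in \emph{some} $P_i(s)$. For the stronger principles, we need to find them in the ideal for which we already have a certificate.

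\begin{prop}\label{strong}
\begin{itemize}
\item[\textup{(}i\textup{)}] If every $P_i(s)$ is a $\beta$-ideal, then $\CN$ holds in $\RT(A,C)$.
\item[\textup{(}ii\textup{)}] If every $P_i(s)$ is a Scott ideal, then $\FAN$ holds in $\RT(A,C)$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Let $r$ realize $\forall\alpha\,\exists n\,Q(\alpha,n)$ in coordinate $i$, and put $s=\sigma r$. Given $u$, we run the computation of the number $n$ in $r(s,\alpha)=[\num n,q]$, where $\alpha$ extends $u$. If it halts within $|u|$ steps, having read $s$ and $\alpha$ only at positions below $|u|$, then we put $\eta(u)=n+1$. Otherwise, we put $\eta(u)=0$. This does not depend on the choice of $\alpha$. The sequence $\eta$ is computable from $r$, so it has the realizer $(s,\eta)\in A_i$.

The set $T=\{u\mid\eta(u)=0\}$ is a tree in $P_i(s)$. If $\alpha\in P_i(s)$, then $(s,\alpha)\in A_i$, so $r(s,\alpha)$ is defined, and $\alpha$ is not a path of $T$. By our assumption, $T$ has no path at all, so $\forall\alpha\,\exists m\,(\eta(\bar\alpha m)>0)$ is realized by a search. Moreover, if $(t,\beta)\in A_i$ and $\eta(\bar\beta m)=n+1$, then we see as in the proof of Theorem \ref{weak} that $r(s\vee_mt,\beta)=[\num n,q']$, where $q'$ realizes $Q(\beta,n)$. So $\eta$ is realized to be a neighborhood function for $Q$.

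(ii) We carry out the same construction for binary sequences, with $B(\bar\alpha n)$ in place of $Q(\alpha,n)$. The binary tree $T$ has no path, so it is finite, and we can search for a length $l$ at which it has no nodes. Let $m$ be the largest value of $\eta$ on the binary sequences of length $l$. For a binary $\beta$ with realizer $(t,\beta)$, the element $r(s\vee_lt,\beta)$ provides an $n\leq m$ and a realizer of $B(\bar\beta n)$.
\end{proof}

\begin{rem}\label{onecoordinate}
In the proof of (i), we may replace $s$ by $\sigma r\vee s^\ast$, for a fixed $s^\ast\in S_i$. The resulting algorithm has $(s^\ast,\mathbf{0})\in A_i$ as a parameter, so it yields an element of $A_i$, though not necessarily of $C$. We see that $\CN$ has a realizer \emph{in coordinate $i$} as soon as there is an $s^\ast\in S_i$ such that all the ideals $P_i(s\vee s^\ast)$ are $\beta$-ideals. \dia
\end{rem}

\section{Two Coordinates}\label{sec_two}

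In this section, we present our main example, and we show that it may fail to satisfy the stronger principles. We will treat Cantor space and Baire space together, so let $X$ be either $2^\N$ or $\N^\N$. We write $\NF_X$ for the statement that every function $F\colon X\to\N$ has a neighborhood function, i.e., an $\eta$ such that
\[\forall\alpha\in X\,\exists m\,(\eta(\bar\alpha m)>0)\quad\mbox{and}\quad\forall\alpha\in X\,\forall m,n\,(\eta(\bar\alpha m)=n+1\to F(\alpha)=n).\]
Clearly, $\CN$ implies $\NF_{\N^\N}$. Also, $\UC$ implies $\NF_{2^\N}$: if $F$ only depends on the first $m$ entries of its argument, then we can put $\eta(u)=F(u*\mathbf{0})+1$ for binary $u$ of length at least $m$, and $\eta(u)=0$ otherwise. So it is $\NF_X$ that we will try to defeat. We first describe the functions that we use for this purpose.

\begin{defi}
Let $T$ be a tree, which is binary if $X=2^\N$. A \emph{marking} of $T$ is a binary sequence $\delta$ such that $\delta(v)=1$ for at most one $v$, which must be a node of $T$. This node is then called \emph{marked}. We define $F_\delta\colon X\to\N$ by
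\[F_\delta(\alpha)=\begin{cases}\min(1,\alpha(|v|))&\mbox{if }v\mbox{ is marked and }\alpha\mbox{ extends }v,\\0&\mbox{if }\alpha\mbox{ extends no marked node.}\end{cases}\]
An \emph{adviser} for $\delta$ is an oracle computation that either runs forever, or halts with the correct answer to the question whether there is a marked node. \dia
\end{defi}

\begin{lem}\label{advice}
There is an algorithm that computes $F_\delta(\alpha)$ from $T$, $\delta$, $\alpha$ and an adviser for $\delta$, provided that $\alpha$ is not a path of $T$ or that the adviser halts.
\end{lem}
\begin{proof}
We run two procedures in parallel. The first reads $\alpha$ until it meets an initial segment $v$ that is marked or that lies outside $T$. It returns $\min(1,\alpha(|v|))$ in the former case and $0$ in the latter. The second procedure waits for the adviser. If there is no marked node, then it returns $0$, and otherwise, it searches for the marked node and computes $F_\delta(\alpha)$ from the definition. Neither procedure can return a wrong value, and at least one of them halts.
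\end{proof}

\begin{lem}\label{extract}
For any certificate system, suppose that $c$ realizes $\NF_X$ in coordinate $i$, and that $f\in A_i$ realizes the restriction of $F_\delta$ to $X\cap M_i$. Then $cf$ is of the form $[(s,\eta),q]$, where:
\begin{itemize}
\item[\textup{(}i\textup{)}] for every $\gamma\in X\cap M_i$, there is an $m$ such that $\eta(\bar\gamma m)>0$;
\item[\textup{(}ii\textup{)}] if $u$ is an initial segment of a marked node, then $\eta(u)=0$.
\end{itemize}
\end{lem}
\begin{proof}
The element $q$ realizes that $\eta$ is a neighborhood function for $F_\delta$, which immediately gives (i). For (ii), suppose that $v$ is marked and extends $u$. The sequences $v*0*\mathbf{0}$ and $v*1*\mathbf{0}$ are computable, so they are in $M_i$. Both extend $u$, and $F_\delta$ takes different values on them. So $\eta(u)$ cannot be of the form $n+1$.
\end{proof}

Observe that $\eta$ is obtained from $c$ and $f$ by a Turing functional that does not depend on the coordinate.

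\begin{defi}\label{two}
Let $P$ be a Turing ideal, and let $I=\{0,1\}$. We let $S_i$ consist of $\mathbf{0}$, and of all sequences with entries in $\{0,i+1\}$ that are eventually equal to $i+1$. We put
\[P_i(\mathbf{0})=P,\qquad P_i(s)=\N^\N\quad\mbox{for }s\neq\mathbf{0}.\]
This is a certificate system, since $s\vee_kt$ is eventually equal to $i+1$ unless $s=t=\mathbf{0}$. We denote the topos of the resulting PCA over $\Set^2$ by $\mathcal{E}_P$. \dia
\end{defi}

\begin{thm}\label{main}
For every Turing ideal $P$, the topos $\mathcal{E}_P$ is a model of $\W$, and it satisfies $\neg\neg\CN$ and $\neg\neg\BIM$. Moreover:
\begin{itemize}
\item[\textup{(}i\textup{)}] $\FAN$ holds in $\mathcal{E}_P$ iff $\UC$ holds in $\mathcal{E}_P$ iff $P$ is a Scott ideal;
\item[\textup{(}ii\textup{)}] $\BIM$ holds in $\mathcal{E}_P$ iff $\CN$ holds in $\mathcal{E}_P$ iff $P$ is a $\beta$-ideal.
\end{itemize}
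\end{thm}
\begin{proof}
We have $M_0=M_1=\N^\N$, so $\mathcal{E}_P$ is a model of $\W$ by Proposition \ref{choice}, Theorem \ref{weak} and Proposition \ref{bar}. In particular, \eqref{known} shows that $\BIM$ and $\CN$ are equivalent in $\mathcal{E}_P$, and that $\FAN$ implies $\UC$. Applying Remark \ref{onecoordinate} to a nonzero $s^\ast$, we see that $\CN$ has a realizer in each coordinate, so $\neg\neg\CN$ holds. If $P$ is a Scott ideal resp.\@ a $\beta$-ideal, then $\FAN$ resp.\@ $\CN$ holds by Proposition \ref{strong}.

It remains to prove that $\UC$ fails if $P$ is not a Scott ideal, and that $\CN$ fails if $P$ is not a $\beta$-ideal. We take $X=2^\N$ in the first case and $X=\N^\N$ in the second. In both cases, there is a tree $T\in P$, binary in the first case, that has a path $\gamma$ but no path in $P$. We will show that $\NF_X$ does not hold.

For a certificate $s$, consider the computation that searches for a nonzero entry of $s$, and answers `no' if it finds a $1$ and `yes' if it finds a $2$. Let $e$ be an index such that, for every marking $\delta$ of $T$, the element
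\[f_\delta=(\mathbf{0},\ e*(T\oplus\delta))\]
acts on $(s,\alpha)$ by running the algorithm from Lemma \ref{advice} with this computation as its adviser, and returning the result as a numeral. Every marking is computable, so $f_\delta$ belongs to both $A_0$ and $A_1$.

We claim that $f_\delta$ realizes $F_\delta$ in coordinate $0$ if no node is marked, and in coordinate $1$ if some node is marked. Indeed, in these coordinates, the computation above can only give the correct answer. Now let $(s,\alpha)$ realize an element of $X$. If $s\neq\mathbf{0}$, then the adviser halts. If $s=\mathbf{0}$, then $\alpha\in P$, so $\alpha$ is not a path of $T$. In both cases, Lemma \ref{advice} applies, which proves the claim.

Now suppose that $c\in C$ realizes $\NF_X$ in both coordinates, and write $\eta_\delta$ for the sequence obtained from $c$ and $f_\delta$ as in Lemma \ref{extract}. First we consider the empty marking $\mathbf{0}$, in coordinate $0$. By Lemma \ref{extract}(i), there is an $m$ such that $\eta_{\mathbf{0}}(\bar\gamma m)>0$. The computation of this value reads only finitely many entries of the marking. So we can choose an $n\geq m$ such that the entry at $\bar\gamma n$ is not read. Let $\delta$ mark the node $\bar\gamma n\in T$. Then the same computation shows that
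\[\eta_\delta(\bar\gamma m)=\eta_{\mathbf{0}}(\bar\gamma m)>0.\]
But $f_\delta$ realizes $F_\delta$ in coordinate $1$, so this contradicts Lemma \ref{extract}(ii).
\end{proof}

To apply the theorem, we need the following classical facts, due to Kleene (see \cite{rogers}, Chapter 16, and \cite{simpson}, Chapters VII and VIII). For every $Z$, there is an infinite $Z$-computable binary tree without $Z$-computable paths. The sequences that are arithmetical in $Z$ form a Scott ideal, but there is a $Z$-computable tree that has a path and has no path in this ideal.

\begin{cor}\label{unprovable}
\begin{itemize}
\item[\textup{(}i\textup{)}] $\W+\neg\neg\CN+\neg\neg\BIM$ does not prove $\UC$.
\item[\textup{(}ii\textup{)}] $\W+\neg\neg\CN+\neg\neg\BIM+\FAN$ proves neither $\CN$ nor $\BIM$.
\end{itemize}
\end{cor}
\begin{proof}
Apply Theorem \ref{main} to the ideal of computable sequences for (i), and to the ideal of arithmetical sequences for (ii).
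\end{proof}

\begin{rem}
These failures are entirely due to the filter. If we equip the same family $(A_0,A_1)$ with the maximal filter, then realizers may be chosen for each coordinate separately, and $\CN$ and $\BIM$ become valid. This is the difference between the two slices from Example \ref{slice}. \dia
\end{rem}

\section{Iterating the Construction}\label{sec_iter}

The toposes $\mathcal{E}_P$ do not refute any of Brouwer's principles, because a realizer that holds a nonzero certificate knows all there is to know. In this section, we remove this ceiling by using infinitely many levels of certificates. A certificate of a higher level will answer the questions about markings that can be asked at a lower level. The recursion theorem then takes over the role of the second coordinate, so we can take $I$ to be a singleton and drop the index $i$.

Let $Z_0=\mathbf{0}$, and let $Z_{j+1}$ be the hyperjump of $Z_j$. We need two facts about the hyperjump of a sequence $Z$. It computes every sequence that is arithmetical in $Z$, and by the Kleene basis theorem, it computes a path of every $Z$-computable tree that has one (\cite{rogers}, Chapter 16). We consider two sequences of Turing ideals:
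\begin{itemize}
\item[(a)] $P_j$ consists of the sequences that are computable from $Z_j$;
\item[(b)] $P_j$ consists of the sequences that are arithmetical in $Z_j$.
\end{itemize}
In both cases, $P_0\subseteq P_1\subseteq\cdots$, and the union $M$ consists of the sequences that are computable from some $Z_j$. By the basis theorem, $M$ is a $\beta$-ideal.

\begin{defi}
The \emph{$j$-th track} of $s\in\N^\N$ is the sequence $n\mapsto s(\langle j,n\rangle)$. Let $\mu_j(n)$ be the successor of the code of the first $n$ entries of $Z_{j+1}$. We say that $s$ is a certificate of \emph{level $l$} if:
\begin{itemize}
\item[(i)] for $j\geq l$, its $j$-th track is $\mathbf{0}$;
\item[(ii)] for $j<l$, the $n$-th entry of its $j$-th track is either $0$ or $\mu_j(n)$, and it is $\mu_j(n)$ for all but finitely many $n$.
\end{itemize}
In this case, we put $P(s)=P_l$. \dia
\end{defi}

The sequence $\mathbf{0}$ has level $0$, and a certificate of level $l$ is computable from $Z_l$. If $s$ and $t$ have levels $l$ and $l'$, then $s\vee_kt$ has level $\max(l,l')$. So we have defined a certificate system in each of the cases (a) and (b). We denote the corresponding toposes by $\mathcal{F}_a$ and $\mathcal{F}_b$.

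\begin{thm}\label{refute}
\begin{itemize}
\item[\textup{(}i\textup{)}] $\mathcal{F}_a$ is a model of $\W+\neg\UC$.
\item[\textup{(}ii\textup{)}] $\mathcal{F}_b$ is a model of $\W+\FAN+\neg\CN+\neg\BIM$.
\end{itemize}
\end{thm}
\begin{proof}
Both toposes are models of $\W$ by Proposition \ref{choice}, Theorem \ref{weak} and Proposition \ref{bar}, and $\mathcal{F}_b$ satisfies $\FAN$ by Proposition \ref{strong}(ii). Let $X=2^\N$ in case (a) and $X=\N^\N$ in case (b). In view of \eqref{known}, it suffices to show that $\NF_X$ has no realizer in $A$.

Suppose that $c\in A$ is such a realizer, and let $l$ be the level of $s=\sigma c$, so that $c\in P_l$. Choose a tree $T\in P_l$, binary in case (a), that has a path but has no path in $P_l$. Since $M$ is a $\beta$-ideal, $T$ has a path $\gamma\in M$. Put $Z=c\oplus T\in P_l$.

For $e\in\N$, call a node $v\in T$ \emph{$e$-critical} if, for some initial segment $u$ of $v$, the computation $\Phi_e(Z)(u)$ halts with a positive value in a number of steps bounded by the code of $v$. Let $\delta_e$ mark the $e$-critical node with the least code, if there is one. Being $e$-critical is decidable in $Z$, so $\delta_e$ is computable from $Z$, uniformly in $e$.

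Whether $\delta_e$ marks a node is a $\Sigma^0_1$ question relative to $Z$. Since $Z$ is arithmetical in $Z_l$, there is a single algorithm that answers this question, for all $e$, from the oracle $Z_{l+1}$. Given a certificate $t$, we run this algorithm, and we answer each of its queries by searching the $l$-th track of $t$ for a nonzero entry that codes a sufficiently long initial segment of $Z_{l+1}$. This is an adviser for $\delta_e$, and it halts if the level of $t$ exceeds $l$. If the level of $t$ is at most $l$ and $(t,\alpha)\in A$, then $\alpha\in P_l$, so $\alpha$ is not a path of $T$. By Lemma \ref{advice}, we obtain sequences $x_e$, computable from $Z$ uniformly in $e$, such that $f_e=(s,x_e)$ realizes the restriction of $F_{\delta_e}$ to $X\cap M$. Here $f_e\in A$, because $x_e\in P_l=P(s)$.

Let $\eta_e$ be the sequence obtained from $c$ and $f_e$ as in Lemma \ref{extract}. It is computable from $Z$, uniformly in $e$. By the recursion theorem, there is an $e$ such that $\Phi_e(Z)=\eta_e$. By Lemma \ref{extract}(i), we have $\eta_e(\bar\gamma m)>0$ for some $m$, which means that $\bar\gamma n$ is $e$-critical for all sufficiently large $n$. So $\delta_e$ marks some node. This node is $e$-critical, so it has an initial segment $u$ with $\eta_e(u)>0$. This contradicts Lemma \ref{extract}(ii).
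\end{proof}

We finish with some consequences for analysis. Recall that the \emph{$c$-fan theorem} is $\FAN$ for predicates of the form $B(u)\leftrightarrow\forall v\,D(u*v)$, where $D$ is decidable and $v$ ranges over binary sequences. A \emph{modulus} for $F\colon\N^\N\to\N$ is a function $\omega\colon\N^\N\to\N$ such that $F(\alpha)=F(\beta)$ whenever $\alpha$ and $\beta$ agree below $\omega(\alpha)$.

\begin{cor}
\begin{itemize}
\item[\textup{(}i\textup{)}] $\W$ is consistent with the negation of the $c$-fan theorem, and with the negation of the statement that every pointwise continuous function $[0,1]\to\mathbb{R}$ is uniformly continuous.
\item[\textup{(}ii\textup{)}] $\W+\FAN$ is consistent with the negation of the statement that every function $\N^\N\to\N$ has a modulus.
\end{itemize}
\end{cor}
\begin{proof}
(i) In Bishop's constructive mathematics, each of the two statements implies that every pointwise continuous function $2^\N\to\N$ is uniformly continuous; see \cite{berger1} for the first and \cite{BD} for the second. By $\WC$, every function $2^\N\to\N$ is pointwise continuous. So both statements imply $\UC$ in $\W$, and they are false in $\mathcal{F}_a$.

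(ii) Reason in $\W$, and let $\omega$ be a modulus for $F$. Put $\eta(u)=F(u*\mathbf{0})+1$ if $\omega(u*\mathbf{0})\leq|u|$, and $\eta(u)=0$ otherwise. By $\WC$, the function $\omega$ is itself pointwise continuous, so for every $\alpha$, we have $\eta(\bar\alpha m)>0$ for all large $m$. This means that $\eta$ is a neighborhood function for $F$. So the statement implies $\NF_{\N^\N}$, which is false in $\mathcal{F}_b$ by the proof of Theorem \ref{refute}.
\end{proof}

\end{document}
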